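\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\vb}{\mathbf{V}}
\newcommand{\vl}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\f}{\infty}
\newcommand{\ov}{\overline}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}
\newcommand{\dimH}{\dim_{\operatorname{H}}}

\title[Specification and synchronisation of symmetric $q$-shifts]{A short proof of the specification and synchronisation criteria for symmetric $q$-shifts}
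\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\vb_q,\si)$ be the symmetric subshift associated with unique expansions in base $q\in(1,M+1]$ over the alphabet $\{0,\ldots,M\}$. We give a short, self-contained proof of Alcaraz Barrera's theorem, which determines when this subshift has specification and when it is synchronised, and which states that the synchronised and the non-synchronised bases both form sets of Hausdorff dimension one. The criteria come from a single induction on follower sets, and the dimensions from a single block construction. We also show that strong irreducibility can be weakened to irreducibility in the first criterion, and we settle two bases at which the original statement needs correcting.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent The study of expansions in non-integer bases goes back to R\'enyi \cite{Ren} and Parry \cite{Par}. Fix $M\in\N$ and let $\Sigma_M=\{0,\ldots,M\}^{\N}$. For $q\in(1,M+1]$, a sequence $x\in\Sigma_M$ is a \emph{$q$-expansion} of the number
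\[
\pi_q(x)=\sum_{i=1}^\f x_iq^{-i}.
\]
The lexicographically largest $q$-expansion of $1$ which does not end in $0^\f$ is called \emph{quasi-greedy} and is denoted by $\al(q)$. It governs the dynamics of the $\beta$-shift in base $q$. Blanchard \cite{Bla} sorted the $\beta$-shifts into five classes, using criteria due to Parry and to Bertrand-Mathis \cite{BM}, and Schmeling \cite{Sch} determined the sizes of these classes.

In the theory of unique expansions (see \cite{ABK,DK,KKL}) the corresponding object is the \emph{symmetric $q$-shift}
\[
\vb_q=\{x\in\Sigma_M:\ov{\al(q)}\lle\si^n(x)\lle\al(q)\text{ for all }n\ge0\},
\]
where $\ov{x}=(M-x_i)$. It is non-empty when $q\ge q_G$, the generalised golden ratio of \cite{Bak}, and all such subshifts arise from bases in $\vl=\{q:\al(q)\in\vb_q\}$. Alcaraz Barrera, Baker and Kong \cite{ABK} proved that for $q\in\vl$ the subshift is transitive exactly when $\al(q)$ is irreducible (Definition \ref{def:irr}) or $q$ is a particular base $q_T$. Alcaraz Barrera \cite{AB} then studied the classes
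\begin{align*}
\C_3'&=\{q\in\vl:(\vb_q,\si)\text{ has specification}\},\\
\C_4'&=\{q\in\vl:(\vb_q,\si)\text{ is synchronised}\},\qquad \C_5'=\vl\setminus\C_4'.
\end{align*}
Our purpose is to give a simple proof of his main theorem, in the following form. We write $\I$ for the set of $q\in\vl$ with $\al(q)$ irreducible.

\begin{main}\label{th:main}
Let $M\in\N$ and $q\in\vl\setminus\{q_G,q_T\}$.
\begin{enumerate}[$i)$]
\item $(\vb_q,\si)$ has specification if and only if $\al(q)$ is strongly irreducible and there is $K\in\N$ with
\begin{equation}\label{eq:sep}
d(\si^j(\al(q)),\ov{\al(q)})\ge 2^{-K}\quad\text{for all }j\in\N.
\end{equation}
The same is true with ``irreducible'' in place of ``strongly irreducible''.
\item $(\vb_q,\si)$ is synchronised if and only if $\al(q)$ is irreducible and the orbits of $\al(q)$ and $\ov{\al(q)}$ are not dense in $\vb_q$.
\item $\dimH\C_3'=\dimH\C_4'=\dimH\C_5'=1$. In fact $\dimH(\C_5'\cap\I)=1$.
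\end{enumerate}
\end{main}

In \cite{AB} the criteria are stated for all $q\in[q_G,M+1]$. Irreducibility is only defined for $q\in\vl$, and every other base reduces to this case. The bases $q_G$ and $q_T$ have to be set apart, because $ii)$ is false at both of them, and so is $i)$ when $M$ is even. Section \ref{sec:final} deals with all of these bases, so that the whole interval is covered.

The proof in \cite{AB} approximates $\vb_q$ by subshifts of finite type. It relies on the transitivity theorem and the irreducible intervals of \cite{ABK}, and on a local dimension formula. We need none of these. Instead we ask how many shifts it takes for the follower set of a word to cover $\vb_q$. One induction shows that this number is finite when $\al(q)$ is irreducible, and \eqref{eq:sep} makes it bounded. For $iii)$ we write $\al(q)$ as a concatenation of blocks which can be joined freely, so that no connecting words have to be found. This also supplies an estimate missing from \cite[Section 6]{AB}. There the dimension of $\C_5'$ is inferred from its density in a set of dimension one, but a countable set can have that property too. The only results we quote are the standard Lemmas \ref{lem:holder} and \ref{lem:parry}.

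Several of the ideas are borrowed. Describing a follower set by a longest suffix is the principle of Hofbauer's Markov diagram \cite{Hof}, and our cuts are analogues of the cutting times of unimodal maps \cite[Chapter 6]{BB}. The induction in Proposition \ref{pr:cover} is a streamlined version of the argument with primitive words and reflection recurrence words in \cite[Section 3]{ABK}. For specification of interval maps see Buzzi \cite{Buz}; a criterion like \eqref{eq:sep} for intermediate $\beta$-shifts appears in \cite{CLR}. Section \ref{sec:sync} follows \cite[Section 5]{AB}, which parallels the case of $\beta$-shifts \cite{BM}. Expansions that open with a long run of $M$'s are used for dimension bounds in \cite{KKL,ABK}, and comparison with an integer base is a standard device (see, for example, \cite{OS}). Producing a dense orbit by inserting all admissible words is the idea of \cite[Theorem B]{Sch} and \cite[Section 5.1]{AB}.

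Section \ref{sec:prelim} fixes the notation and Section \ref{sec:cover} studies follower sets. Sections \ref{sec:spec}, \ref{sec:sync} and \ref{sec:hd} prove the three parts of Theorem \ref{th:main} in turn.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbolic dynamics}
We write $\si$ for the left shift and $|w|$ for the length of a word $w$. Sequences, and words of equal length, are ordered lexicographically. If $x\neq y$ first differ at the $j$-th digit, then $d(x,y)=2^{-j}$. The words $w^+$ and $w^-$ are obtained by raising and lowering the last digit of $w$ by one; whenever we write them, it is understood that this is possible. They are the immediate successor and predecessor of $w$ among the words of length $|w|$.

A word is \emph{admissible} for a subshift $X$ if it is a factor of a sequence in $X$. We say that $X$
\begin{enumerate}[$i)$]
\item is \emph{transitive} if for all admissible $u,v$ there is $w$ with $uwv$ admissible;
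\item has \emph{specification} if, moreover, $w$ can always be chosen of one fixed length $S$;
\item is \emph{synchronised} if it is transitive and has a \emph{synchronising word}, that is, an admissible $w$ such that $uwv$ is admissible whenever $uw$ and $wv$ are.
\end{enumerate}
The orbit of $x\in X$ is dense exactly when every admissible word is a factor of $x$.

\subsection{Hausdorff dimension}
The following fact is \cite[Proposition 2.3]{Fal}.

\begin{lemma}\label{lem:holder}
If $E\subset\mathbb{R}$, $\theta \geq 1$, and $f:E\to\mathbb{R}$ is H\"older continuous with exponent $1/\theta$, then $\dimH f(E)\le\theta\dimH E$.
\end{lemma}

\subsection{Expansions in non-integer bases}
Let
\[
\vb=\{\al\in\Sigma_M:\ov\al\lle\si^n(\al)\lle\al\text{ for all }n\ge0\}.
\]
We use the basic properties of quasi-greedy expansions; see \cite{Par,BK}.

\begin{lemma}\label{lem:parry}
The map $q\mapsto\al(q)$ is strictly increasing and restricts to a bijection from $\vl$ onto $\vb$. Also, $\pi_q(\si^n(\al(q)))\le1$ for all $n\ge0$.
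\end{lemma}

Given a sequence $\al$, put $a_n=\al_1\ldots\al_n$, with $a_0$ the empty word. A word $w$ of length $n$ is \emph{extremal} if it equals $a_n$ or $\ov{a_n}$, and \emph{interior} if $\ov{a_n}\prec w\prec a_n$. A word with an interior prefix is interior, and a sequence with an interior prefix lies strictly between $\ov\al$ and $\al$. If $\al=\al(q)$, every admissible word of $\vb_q$ is extremal or interior.

\begin{definition}[\cite{ABK,AB}]\label{def:irr}
A sequence $\al\in\vb$ is \emph{irreducible} if
\[
\si^n(\al)\succ(\ov{a_n}^{\,+})^\f\quad\text{for every $n\geq 1$ with }(a_n^-)^\f\in\vb.
\]
It is \emph{strongly irreducible} if, in addition, all but finitely many of these sequences $(a_n^-)^\f\in\vb$ are irreducible.
\end{definition}

Let $\ga=k^\f$ if $M=2k$, and $\ga=((k+1)k)^\f$ if $M=2k+1$. Its period is denoted by $\kappa\in\{1,2\}$. In both cases $\si(\ga)=\ov\ga\lle\ga$. The bases $q_G$ and $q_T$ are given by
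\[
\al(q_G)=\ga,\qquad \al(q_T)=(\ga_1\ldots\ga_\kappa)^+\,\ov\ga.
\]
When $M=2k+1$ we abbreviate the digits $k$ and $k+1$ to $\mathtt0$ and $\mathtt1$.

\begin{lemma}\label{lem:cases}
Let $q\in\vl\setminus\{q_G\}$ and $\al=\al(q)$. Then either $\al_1\ge\ov{\al_1}+2$ (the \emph{wide case}), or $M$ is odd, $\al$ begins with $\mathtt{11}$ and $\vb_q\subset\{\mathtt0,\mathtt1\}^\N$ (the \emph{binary case}). Consequently $a_\kappa\succ\ga_1\ldots\ga_\kappa$, $\ga=\min\vb$, $\ga\in\vb_q$ and $\si(\vb_q)=\vb_q$.
\end{lemma}

\begin{proof}
All admissible digits lie in $[\ov{\al_1},\al_1]$. If $\al_1=\ov{\al_1}$, then $\al=\ga$. If $\al$ begins with $\mathtt{10}$, then it contains neither $\mathtt{11}$ nor $\mathtt{00}$, and again $\al=\ga$. This leaves the two stated cases, and the assertions about $\ga$ follow. Finally, let $x\in\vb_q$. In the wide case $cx\in\vb_q$ for any digit $c$ with $\ov{\al_1}<c<\al_1$. In the binary case $\ov{x_1}x\in\vb_q$, because $\mathtt{01}$ and $\mathtt{10}$ are interior.
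\end{proof}

\section{Covering properties of symmetric $q$-shifts}\label{sec:cover}

\noindent Throughout Sections \ref{sec:cover}--\ref{sec:sync} we fix $q\in\vl\setminus\{q_G,q_T\}$ and write $\al=\al(q)$. The \emph{follower set} and the \emph{covering time} of an admissible word $w$ are
\[
F(w)=\{x:wx\in\vb_q\},\qquad \tau(w)=\inf\{t\ge0:\si^t(F(w))=\vb_q\}.
\]
By symmetry, $F(\ov w)=\ov{F(w)}$ and $\tau(\ov w)=\tau(w)$. If $wv$ is admissible, then
\begin{equation}\label{eq:step}
\si^{|v|}(F(w))\supset F(wv),\qquad\text{so}\qquad\tau(w)\le|v|+\tau(wv).
\end{equation}
Since $\si(\vb_q)=\vb_q$, we have $\si^t(F(w))=\vb_q$ for every $t\ge\tau(w)$. Thus $w$ can be joined to any admissible word by a word of length exactly $t$. It follows that $\vb_q$ is transitive if $\tau$ is finite, and has specification if $\tau$ is bounded.

\begin{lemma}\label{lem:suffix}
If $s$ is the longest extremal suffix (possibly empty) of an admissible word $w$, then $F(w)=F(s)$.
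\end{lemma}

\begin{proof}
The suffixes of $w$ longer than $s$ are interior, so they put no constraint on what follows.
\end{proof}

\begin{definition}
An integer $n\ge0$ is a \emph{cut} if
\begin{equation}\label{eq:cut}
\al_{i+1}\ldots\al_n\succ\ov{a_{n-i}}\quad\text{for all }0\le i<n.
\end{equation}
A cut $n$ is \emph{regular} if $n\ge2$, or if $n=1$ and we are in the wide case.
\end{definition}

Both $0$ and $1$ are cuts, and so is $2$ in the binary case. Hence a regular cut always exists.

\begin{lemma}\label{lem:cut}
Let $n$ be a cut.
\begin{enumerate}[$i)$]
\item $F(a_n)=\{x\in\vb_q:x\lle\si^n(\al)\}$.
\item If $\si^n(\al)$ and $\ov\al$ first differ at the $\ell$-th digit, then $n+\ell$ is a cut.
\item If $n$ is regular, then $(a_n^-)^\f\in\vb\cap\vb_q$. Moreover, there is a cut $r<n$ such that $\ov{a_r}$ is a suffix of $a_n^-$ and $F((a_n^-)^t)=F(\ov{a_r})$ for all $t\ge1$.
\end{enumerate}
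\end{lemma}

\begin{proof}
$i)$ The inclusion $\subset$ is clear. Conversely, let $x\in\vb_q$ with $x\lle\si^n(\al)$, and let $0\le i<n$. Then $\si^i(a_nx)\lle\si^i(\al)\lle\al$, and $\si^i(a_nx)\succ\ov\al$ by \eqref{eq:cut}.

$ii)$ For $i<n$, inequality \eqref{eq:cut} for $n$ implies the one for $n+\ell$. For $i=n+j$ with $0\le j<\ell$, we have $\al_{i+1}\ldots\al_{n+\ell}\succ\ov{\al_{j+1}\ldots\al_\ell}\lge\ov{a_{\ell-j}}$.

$iii)$ By \eqref{eq:cut}, $\al_n>0$ and
\begin{equation}\label{eq:minus}
\ov{a_{n-i}}\lle\al_{i+1}\ldots\al_n^-\prec a_{n-i}\quad\text{for }0\le i<n.
\end{equation}
We claim that each cyclic permutation $c=\al_{i+1}\ldots\al_n^-\,a_i$ of $a_n^-$ is interior. The bound $c\prec a_n$ is immediate from \eqref{eq:minus}. For $i=0$, the bound $c\succ\ov{a_n}$ holds because $n$ is regular. For $i\geq1$ it follows from \eqref{eq:minus} and from $a_i\succ\ov{\al_{n-i+1}\ldots\al_n}$, which is the reflection of an instance of \eqref{eq:cut}. This proves the claim. Equivalently, $\ov{a_n^-}\lle c\lle a_n^-$ for every $c$, so $(a_n^-)^\f\in\vb\cap\vb_q$.

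By the claim, the longest extremal suffix of $(a_n^-)^t$ has length $r<n$, and so does not depend on $t$. By \eqref{eq:minus} it is $\ov{a_r}$, and Lemma \ref{lem:suffix} gives the equality of follower sets. If $r\ge1$, then $a_n$ ends in $\ov{a_r}^{\,+}$. Hence $\ov{\al_{i+1}\ldots\al_r}^{\,+}\lle a_{r-i}$ for $0\le i<r$, which says that $r$ is a cut.
\end{proof}

\begin{proposition}\label{pr:cover}
If $\al$ is irreducible, then $\tau(w)<\f$ for every admissible word $w$.
\end{proposition}

\begin{proof}
Let $n$ be a regular cut, let $r<n$ be the cut given by Lemma \ref{lem:cut} $iii)$, and put $b=\ov{a_n^-}=\ov{a_n}^{\,+}$. Irreducibility gives $\si^n(\al)\succ b^\f\succ\ov\al$. So Lemma \ref{lem:cut} $ii)$ provides a cut larger than $n$, and there are infinitely many cuts. Also, if $t$ is large, every sequence beginning with $b^t$ is smaller than $\si^n(\al)$. By Lemma \ref{lem:cut} $i)$ and $iii)$,
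\begin{equation}\label{eq:descent}
\si^{nt}(F(a_n))\supset F(b^t)=F(a_r).
\end{equation}

We now prove that $\tau(a_n)<\f$ for every cut $n$, by induction. For a regular cut this follows from \eqref{eq:descent}, and $\tau(a_0)=0$. There remains the cut $n=1$ in the binary case. Here \eqref{eq:descent} for the cut $2$ reads $\si^{2t}(F(\mathtt{11}))\supset F(\mathtt1)$. Together with \eqref{eq:step} and Lemma \ref{lem:suffix}, this gives
\[
\si^{2t+1}(F(\mathtt1))\supset F(\mathtt1)\cup F((\mathtt{10})^{t+1})=F(\mathtt1)\cup F(\mathtt0)=\vb_q,
\]
and the induction is complete.

Every $a_j$ is a prefix of $a_n$ for some cut $n$, so $\tau(a_j)<\f$ by \eqref{eq:step}. Lemma \ref{lem:suffix} and symmetry extend this to all admissible words.
\end{proof}

The converse is part of \cite[Theorem 1]{ABK}. We include a short proof.

\begin{proposition}\label{pr:trans}
If $(\vb_q,\si)$ is transitive, then $\al$ is irreducible.
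\end{proposition}

\begin{proof}
Suppose that $(a_n^-)^\f\in\vb$ and $y:=\si^n(\al)\lle b^\f$, where $b=\ov{a_n}^{\,+}$. Then $y\lle by$, since otherwise $y\succ by\succ b^2y\succ\cdots$ would give $y\succ b^\f$. Let $Y=\{x\in\vb_q:x\lle y\}$, which contains $F(a_n)$, and let $Z$ be the union of $Y$ and its reflection.

Each $x\in Y$ begins with $\ov{a_n}$ or with $b$. In the first case $\si^n(x)\in F(\ov{a_n})\subset Z$. In the second, $x\lle y\lle by$ gives $\si^n(x)\in Y$. By symmetry, $\si^n(Z)\subset Z$.

The compact set $Z\cup\si(Z)\cup\dots\cup\si^{n-1}(Z)$ therefore contains $\bigcup_{j\ge0}\si^j(F(a_n))$, which is dense in $\vb_q$ by transitivity. So it contains $\ga$, and some shift of $\ga$ lies in $Z$. This means that $\ga$ or $\ov\ga$ lies in $Y$, whence
\[
\ov\ga\lle y\lle b^\f\lle\ov\ga,
\]
where the last inequality holds because $(a_n^-)^\f\lge\min\vb=\ga$. Thus $y=\ov\ga$ and $(a_n^-)^\f=\ga$. Now $\kappa$ divides $n$, and $\al$ agrees with $\ga$ in the first $n-1$ digits, so $n=\kappa$ by Lemma \ref{lem:cases}. We obtain $\al=\al(q_T)$, which was excluded.
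\end{proof}

\section{The specification property of $(\vb_q,\si)$}\label{sec:spec}

\noindent As $\al_1\ne\ov{\al_1}$, condition \eqref{eq:sep} says precisely that $\ov{a_K}$ is not a factor of $\al$. We call $\al$ \emph{separated} if this holds for some $K$.

\begin{proposition}\label{pr:spec}
$(\vb_q,\si)$ has specification if and only if $\al$ is irreducible and separated.
\end{proposition}

\begin{proof}
Suppose that $\vb_q$ has specification, with connecting words of length $S$. Then $\al$ is irreducible by Proposition \ref{pr:trans}. If some $\si^j(\al)$ began with $\ov{a_{S+1}}$, so would every $x\in F(a_j)$, because $\ov\al\lle x\lle\si^j(\al)$. But specification allows $x_{S+1}$ to be either of the distinct digits $\al_1$ and $\ov{\al_1}$. Hence $\al$ is separated.

Conversely, let $\al$ be irreducible and suppose that $\ov{a_K}$ is not a factor of $\al$. By Lemma \ref{lem:suffix} and symmetry, it suffices to bound $\tau(a_j)$ for $j\ge1$. Applying Lemma \ref{lem:cut} $ii)$ to the largest cut not exceeding $j$, we find a cut $m$ with $j<m\le j+K$. It is regular, so $F(a_m^-)=F(\ov{a_r})$ for a suffix $\ov{a_r}$ of $a_m^-$. Deleting the last digit of this suffix leaves a factor of $\al$, so $r\le K$. By \eqref{eq:step} and Proposition \ref{pr:cover},
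\[
\tau(a_j)\le K+\tau(a_m^-)\le K+\max_{r\le K}\tau(a_r)<\f.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:strong}
If $\al$ is irreducible and separated, then it is strongly irreducible.
\end{lemma}

\begin{proof}
Suppose that $\ov{a_K}$ is not a factor of $\al$, and let $\beta=(a_n^-)^\f\in\vb$ with $n>2K$. Any occurrence of $\ov{a_K}$ in $\beta$ covers a position divisible by $n$, and such a position is followed by $a_K$. So if $\ov{a_{2K}}$ occurred in $\beta$, it would contain $a_K$, and by reflection $\ov{a_K}$ would be a factor of $\al$. Hence $\ov{a_{2K}}$ does not occur in $\beta$.

As $\si^j(\beta)\lge\ov\beta$, every $\si^j(\beta)$ begins with a word larger than $\ov{a_{2K}}$. This gives
\[
\si^j(\beta)\succ(\ov{\beta_1\ldots\beta_j}^{\,+})^\f
\]
for $j>2K$, because the right-hand side then begins with $\ov{a_{2K}}$. For $j\le2K$ we have $\beta_1\ldots\beta_j=a_j$. The inequalities required for these $j$ are finite in number, they are strict, and they hold with $\al$ in place of $\beta$. So they hold for $\beta$ once $n$ is large.
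\end{proof}

\section{Synchronised symmetric $q$-shifts}\label{sec:sync}

\noindent By symmetry, the orbit of $\al$ is dense in $\vb_q$ if and only if that of $\ov\al$ is.

\begin{proposition}\label{pr:sync}
$(\vb_q,\si)$ is synchronised if and only if $\al$ is irreducible and its orbit is not dense in $\vb_q$.
\end{proposition}

\begin{proof}
By Propositions \ref{pr:cover} and \ref{pr:trans}, we may assume that $\al$ is irreducible and $\vb_q$ is transitive.

Suppose that an admissible word $v$ is not a factor of $\al$. Choose an admissible word $w$ containing both $v$ and $\ov v$. It is a factor of neither $\al$ nor $\ov\al$. So any admissible word $uw$ has the same longest extremal suffix as $w$, and $F(uw)=F(w)$ by Lemma \ref{lem:suffix}. Thus $w$ is synchronising.

Suppose instead that the orbit of $\al$ is dense, and let $w$ be admissible. Since $\tau(w)<\f$, the set $F(w)$ has more than one point. So there are words $v\prec v'$ of equal length with $wv$ and $wv'$ admissible. By density, $\al$ has a prefix of the form $uwv$. Then $uw$ and $wv'$ are admissible but $uwv'$ is not, so $w$ is not synchronising.
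\end{proof}

\section{Hausdorff dimension of the classes $\C_3'$, $\C_4'$, $\C_5'$}\label{sec:hd}

\noindent Fix $N\in\N$ and put $L=N+4$. In this section $\al$ is a sequence beginning with $M^L0$. Every non-constant word of length at most $L$ is then interior.

\begin{definition}
A word $g$ is \emph{neutral} if it begins with $0M$ or $M0$, and all its suffixes of length at least $2$ are interior.
\end{definition}

Whether $g$ is neutral depends only on the first $|g|$ digits of $\al$. The word $0M$ is neutral, and so is each \emph{free block} $M0\,x_1\ldots x_N\,0M$, where the digits $x_i$ are arbitrary. The reflection of a neutral word is neutral. So is the concatenation of two neutral words, because a digit followed by $0M$ or $M0$ forms an interior word.

\begin{lemma}\label{lem:neutral}
Let $\al=M^Lg_1g_2\ldots$, where $g_1=0M$, every $g_i$ is neutral, and infinitely many $g_i$ are free blocks. Then $\al=\al(q)$ for some $q\in\vl\setminus\{q_G,q_T\}$, and every admissible word of $\vb_q$ is a factor of a neutral word.
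\end{lemma}

\begin{proof}
For $1\le j<L$ the sequence $\si^j(\al)$ begins with $M^{L-j}0$. For $j\ge L$ it begins with a suffix, of length at least $2$, of a neutral word $g_1\ldots g_i$. All these words are interior, so $\al\in\vb$ and Lemma \ref{lem:parry} gives $q$. Neither $\al(q_G)$ nor $\al(q_T)$ begins with $M^L$.

Let $w$ be a non-empty admissible word. If $w_1\neq0$ then $M0w$ is admissible, and if $w_1=0$ then $0Mw$ is. So we may assume that $w$ begins with $M0$ or $0M$. Write $w=us$, where $s$ is the longest extremal suffix; by symmetry we may assume that $s$ is a prefix of $\al$. Choose $i\ge1$ such that $P=M^Lg_1\ldots g_i$ is longer than $s$ and $g_{i+1}$ is a free block. The word
\[
g=u\,P\,0M
\]
begins with $w$. We check that its suffixes of length at least $2$ are interior, so that $g$ is neutral. A suffix starting in $u$ begins with a suffix of $w$ longer than $s$, which is interior. The suffix $P0M$ begins with $M$ and is smaller than the prefix $PM0$ of $\al$. Every shorter suffix either begins with $M^l0$ for some $1\le l<L$, or is a suffix of the neutral word $g_1\ldots g_i0M$.
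\end{proof}

Now fix a list of words $w^{(1)},w^{(2)},\ldots$ with $|w^{(j)}|\le j$. Given $x\in\Sigma_M$, we build a sequence $\al$ as follows. Start with $M^L0M$. At stage $j=1,2,\ldots$:
\begin{enumerate}[(a)]
\item append $j^2$ free blocks, filled in order with the next $Nj^2$ unused digits of $x$;
\item append $w^{(j)}$ if it is neutral.
\end{enumerate}
Step (b) is well defined, because more than $|w^{(j)}|$ digits of $\al$ have already been written. By Lemma \ref{lem:neutral} the result is $\al(q_x)$ for some $q_x\in\vl\setminus\{q_G,q_T\}$. Put $E_N=\{q_x:x\in\Sigma_M\}$.

\begin{lemma}\label{lem:dim}
For any choice of the list, $\dimH E_N\ge N/(N+5)$.
\end{lemma}

\begin{proof}
Let $\theta=(N+5)/N$. The digit $x_m$ is written at a stage $j=O(m^{1/3})$, by which time the steps (b) have contributed at most $j^2=O(m^{2/3})$ digits. Its position in $\al(q_x)$ is therefore at most $Lm/N+O(m^{2/3})\le\theta m+C$, where $C$ depends only on $N$.

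Suppose that $x$ and $y$ first differ at the $m$-th digit. The two constructions agree until that digit is written, so $\al(q_x)$ and $\al(q_y)$ first differ at some position $n\le\theta m+C$. Call the two bases $p<q$. Since $\si^n(\al(q))\lge\ov{\al(q)}=0^LM\ldots$, we have $\pi_p(\si^n(\al(q)))\ge p^{-L-1}$. With Lemma \ref{lem:parry} this gives
\[
\pi_p(\al(q))-\pi_p(\al(p))\ge p^{-n}\bigl(1+\pi_p(\si^n(\al(q)))-\pi_p(\si^n(\al(p)))\bigr)\ge(M+1)^{-n-L-1}.
\]
As $\pi_p(\al(p))=1=\pi_q(\al(q))$, the left-hand side equals
\[
\sum_{i=1}^\f\al_i(q)(p^{-i}-q^{-i})\le\frac{M}{p-1}-\frac{M}{q-1}\le\frac{M(q-p)}{(q_G-1)^2}.
\]
Hence, for a constant $C'$ depending only on $M$ and $N$,
\[
|\pi_{M+1}(x)-\pi_{M+1}(y)|\le(M+1)^{1-m}\le C'|q_x-q_y|^{1/\theta}.
\]
So $q_x\mapsto\pi_{M+1}(x)$ is a well-defined H\"older map of exponent $1/\theta$ from $E_N$ onto $[0,1]$, and Lemma \ref{lem:holder} applies.
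\end{proof}

\begin{proposition}\label{pr:dim}
$\dimH(\C_3'\cap\C_4')=\dimH(\C_5'\cap\I)=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dim}, it suffices to place $E_N$ inside each of the two sets, for every $N$, by a suitable choice of the list. Let $q\in E_N$ and $\al=\al(q)$.

First take every $w^{(j)}$ to be empty. Then the admissible word $\ov{a_L}=0^L$ is not a factor of $\al$, so $\al$ is separated and its orbit is not dense. To check irreducibility, let $(a_n^-)^\f\in\vb$ and $b=\ov{a_n}^{\,+}$.
\begin{itemize}
\item If $n<L$, then $b=0^{n-1}1$ and $\si^n(\al)$ begins with $M$. Here $n=1$ forces $M\ge2$, since $0^\f\notin\vb$.
\item If $n=L$, then $b$ begins with $00$ and $\si^n(\al)$ begins with $0M$.
\item If $n>L$, then $b$ begins with $0^L$ and $\si^n(\al)$ does not.
\end{itemize}
In each case $\si^n(\al)\succ b^\f$. Propositions \ref{pr:spec} and \ref{pr:sync} give $q\in\C_3'\cap\C_4'$.

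Next let the list enumerate all non-empty words in order of length. Then every neutral word is a factor of $\al$. By Lemma \ref{lem:neutral}, any two admissible words are factors of neutral words $g$ and $g'$, and $gg'$ is neutral, so it occurs in $\al$. Thus $\vb_q$ is transitive and the orbit of $\al$ is dense. Propositions \ref{pr:trans} and \ref{pr:sync} give $q\in\C_5'\cap\I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part $i)$ is Proposition \ref{pr:spec} together with Lemma \ref{lem:strong}. Part $ii)$ is Proposition \ref{pr:sync}, and part $iii)$ follows from Proposition \ref{pr:dim}.
\end{proof}

\section{Final comments}\label{sec:final}

\noindent It remains to treat the bases in $[q_G,M+1]$ which Theorem \ref{th:main} leaves out.

Suppose that $q\notin\vl$. The set $\vb_q$ is non-empty, compact, and invariant under both $\si$ and reflection. So its largest element belongs to $\vb$, and equals $\al(p)$ for some $p\in\vl$. Then $\vb_q=\vb_p$, and the criteria are to be applied to $p$.

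\begin{proposition}\label{pr:exc}
For $q\in\{q_G,q_T\}$ the subshift $(\vb_q,\si)$ is synchronised. It has specification if and only if $M$ is even.
\end{proposition}

\begin{proof}
The subshift $\vb_{q_G}=\{\ga,\ov\ga\}$ is a single orbit of period $\kappa$, and both assertions are clear.

If $M=2k$, then $\al(q_T)=(k+1)k^\f$. So $\vb_{q_T}$ consists of the sequences over $\{k-1,k,k+1\}$ in which the occurrences of $k-1$ and $k+1$ alternate. Any two admissible words can be joined by a single digit, and $k+1$ is a synchronising word.

If $M=2k+1$, then $\al(q_T)=\mathtt{11}(\mathtt{01})^\f$. So $\vb_{q_T}$ consists of the sequences over $\{\mathtt0,\mathtt1\}$ in which the occurrences of $\mathtt{00}$ and $\mathtt{11}$ alternate. Every admissible word extends to one ending in $\mathtt{11}$, and to one beginning with $\mathtt{00}$. This gives transitivity, and $\mathtt{11}$ is synchronising. All occurrences of $\mathtt{11}$ in a sequence start at positions of the same parity. Hence $\mathtt{11}$ cannot be joined to both $\mathtt{11}$ and $\mathtt{011}$ by words of the same length, and specification fails.
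\end{proof}

The sequence $\al(q_G)$ has a dense orbit in $\vb_{q_G}$ and violates \eqref{eq:sep}. The sequence $\al(q_T)$ is not irreducible, as equality occurs in Definition \ref{def:irr} at $n=\kappa$. Proposition \ref{pr:exc} therefore shows that neither base can be included in Theorem \ref{th:main} $ii)$, nor in Theorem \ref{th:main} $i)$ when $M$ is even.

\begin{thebibliography}{99}

\bibitem{AB} R. Alcaraz Barrera, \emph{On the specification property and synchronisation of unique $q$-expansions}, arXiv:1903.08331. (Our references are to the arXiv text.)

\bibitem{ABK} R. Alcaraz Barrera, S. Baker and D. Kong, \emph{Entropy, topological transitivity, and dimensional properties of unique $q$-expansions}, Trans. Amer. Math. Soc. 371 (2019), 3209--3258.

\bibitem{BK} C. Baiocchi and V. Komornik, \emph{Greedy and quasi-greedy expansions in non-integer bases}, arXiv:0710.3001.

\bibitem{Bak} S. Baker, \emph{Generalized golden ratios over integer alphabets}, Integers 14 (2014), Paper A15.

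\bibitem{BM} A. Bertrand-Mathis, \emph{D\'eveloppement en base $\theta$, r\'epartition modulo un de la suite $(x\theta^n)_{n\ge0}$, langages cod\'es et $\theta$-shift}, Bull. Soc. Math. France 114 (1986), 271--323.

\bibitem{Bla} F. Blanchard, \emph{$\beta$-expansions and symbolic dynamics}, Theoret. Comput. Sci. 65 (1989), 131--141.

\bibitem{BB} K. M. Brucks and H. Bruin, \emph{Topics from one-dimensional dynamics}, Cambridge University Press, 2004.

\bibitem{Buz} J. Buzzi, \emph{Specification on the interval}, Trans. Amer. Math. Soc. 349 (1997), 2737--2754.

\bibitem{CLR} L. Carapezza, M. L\'opez and D. Robertson, \emph{Unique equilibrium states for some intermediate beta transformations}, Stoch. Dyn. 21 (2021).

\bibitem{DK} M. de Vries and V. Komornik, \emph{Unique expansions of real numbers}, Adv. Math. 221 (2009), 390--427.

\bibitem{Fal} K. Falconer, \emph{Fractal geometry: mathematical foundations and applications}, Wiley, 1990.

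\bibitem{Hof} F. Hofbauer, \emph{On intrinsic ergodicity of piecewise monotonic transformations with positive entropy}, Israel J. Math. 34 (1979), 213--237.

\bibitem{KKL} V. Komornik, D. Kong and W. Li, \emph{Hausdorff dimension of univoque sets and Devil's staircase}, Adv. Math. 305 (2017), 165--196.

\bibitem{OS} M. Oguchi and M. Shinoda, \emph{Hausdorff dimension of the parameters for $(\alpha,\beta)$-transformations with the specification property}, arXiv:2403.14230.

\bibitem{Par} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem{Ren} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. 8 (1957), 477--493.

\bibitem{Sch} J. Schmeling, \emph{Symbolic dynamics for $\beta$-shifts and self-normal numbers}, Ergodic Theory Dynam. Systems 17 (1997), 675--694.

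\end{thebibliography}

\end{document}
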